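\documentclass[letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.15cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,tcolorbox}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CPM}{\textsc{CPM}}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\prev}{prev}
\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\Left}{Left}
\DeclareMathOperator{\Right}{Right}
\DeclareMathOperator{\Inner}{Inner}

\title{Contextual Pattern Matching in Grammar-Compressed Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

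\begin{document}
\maketitle

\begin{abstract}
Given a pattern $P$ of length $m$ and an integer $q$, \emph{contextual pattern matching} asks for one occurrence of every distinct string $LPR$, with $|L|=|R|=q$, in a text $T$ of length $n$. The compressed indexes proposed for this problem take space that depends on the Burrows--Wheeler transform or on the symmetric CDAWG of $T$. Navarro and Olivares recently asked whether space proportional to the size of a grammar for $T$ is enough. We show that it is. From \emph{any} context-free grammar of size $g$ that generates $T$, with or without run-length rules, we obtain an index of $\cO(g)$ words that reports the $k$ distinct contexts in $\cO((m+k)\log^2 n)$ worst-case time. This time depends neither on $q$ nor on the number of occurrences of $P$. In particular, the problem can be solved in $\delta$-optimal space.

Our starting point is the center-out reading of the text that underlies the ZigZag Trie. We grow a window symmetrically around each grammar boundary until its content is new, and we keep anchors for this boundary only at the resulting scale and at the ends of nearby periodic stretches. The $\cO(g)$ anchors so obtained witness every context, and they do so at only $\cO(\log n)$ different offsets. We also show that \emph{counting} contexts in grammar-compressed space is at least as hard as answering set disjointness queries.
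\end{abstract}

\section{Introduction}\label{sec:intro}

Many large text collections, such as genomes of one species or versions of one code base, consist mostly of repeated material. A pattern may occur in them millions of times while being surrounded by only a handful of different strings. For such data, Navarro~\cite{Nav20} proposed to report one occurrence per distinct surrounding. As in his formulation, we regard $T$ as padded on both sides with a letter \texttt{\$} that occurs neither in $T$ nor in patterns. The \emph{context} of an occurrence $[s,e]$ of $P$ is then the string $T[s-q\dd e+q]$.

\begin{problem}[Contextual Pattern Matching (\CPM)]
A text $T$ of length $n$ is given for preprocessing. Given a pattern $P$ of length $m\ge1$ and an integer $q\ge 0$, report one occurrence of $P$ for each of its distinct contexts. We denote the number of these contexts by $k$.
\end{problem}

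\begin{example}\label{ex:intro}
Let $T=\texttt{abcabcabd}$ and $P=\texttt{b}$. For $q=1$, the contexts are \texttt{abc} and \texttt{abd}, so $\{2,8\}$ is a valid answer. For $q=2$, they are \texttt{\$abca}, \texttt{cabca}, and \texttt{cabd\$}, so all three occurrences must be reported.
\end{example}

Since the problem is meant for repetitive texts, its index should be compressed. Table~\ref{tab:bounds} lists the known trade-offs. The last of them is due to Navarro and Olivares~\cite{NO26}, who close their paper by asking for a solution, not necessarily of optimal time, whose space is bounded by a stronger repetitiveness measure such as the size of a context-free grammar. We answer this question affirmatively.

\begin{table}[ht]
\centering
\caption{Indexes for \CPM. Here $r$ is the number of runs in the Burrows--Wheeler transform of $T$, $\bar r$ is its maximum over $T$ and the reverse of $T$, and $\bar e$ is the size of the symmetric CDAWG. The size $g$ of a smallest run-length grammar is $\cO(r\log(n/r))$ and $\cO(\bar e)$~\cite{KNP23,BC17}.}\label{tab:bounds}
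\begin{tabular}{lll}
\toprule
\textbf{Index} & \textbf{Space (words)} & \textbf{Query time}\\
\midrule
Navarro~\cite{Nav20} & $\cO(n)$ & $\cO(m+k)$\\
Navarro~\cite{Nav20} & $\cO(\bar r\log(n/\bar r))$ & $\cO(m\log\log n+k\log n)$\\
Abedin et al.~\cite{ACGT23} & $\cO(r\log(n/r))$ & $\cO(m+k\log q\log(n/r))$\\
Navarro and Olivares~\cite{NO26} & $\cO(\bar e)$ & $\cO(m+k)$\\
\midrule
Theorem~\ref{thm:main} & $\cO(g)$ & $\cO((m+k)\log^2 n)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{ZigZag Radii}

Li et al.~\cite{ZZT} associate with every position $y$ the \emph{ZigZag string} $T[y]T[y+1]T[y-1]T[y+2]T[y-2]\cdots$. Its prefixes are windows centered at $y$, so the two-sided surroundings of $y$ become a single path in a trie. This trie has size $\Theta(n)$ and we cannot store it. We use just one number from the path, and only for the $\cO(g)$ positions at which grammar rules split the text. The \emph{ZigZag radius} of $y$ is the first radius at which the ZigZag string of $y$ differs from those of all earlier positions.

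\begin{tcolorbox}[colback=gray!10,colframe=gray!50,title=What does the ZigZag radius buy?]
Let $y$ have ZigZag radius $\rho$, and consider a window containing $y$. If it reaches distance $\rho$ on \emph{neither} side of $y$, it is a copy of an earlier window and can be ignored. If it does so on \emph{both} sides, it is the first window with its content, so reporting it creates no duplicate. Otherwise, $y$ is within distance $\rho$ of one of its ends. Duplicates arise only in this last case. We group them by replacing $y$ with a nearby anchor chosen according to the local content at scale $\rho$, because a window has few such anchors close to its ends.
\end{tcolorbox}

\subsection{Contributions}

\begin{enumerate}[label=(\arabic*)]
\item We select $\cO(g)$ anchors, called \emph{pins}, that realize the three cases above for all window lengths at once (Theorem~\ref{thm:pins}).
\item We show how to search for $P$ inside $\cO(g)$ arbitrary text intervals, subject to a distance threshold given with the query, in $\cO(g)$ space (Theorem~\ref{thm:zones}).
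\item We combine the two into an index for \CPM{} with $\cO(g)$ words and $\cO((m+k)\log^2 n)$ query time (Theorem~\ref{thm:main}). Queries are deterministic and always correct. The same time is thus achievable in $\delta$-optimal space (Corollary~\ref{cor:delta}).
\item We reduce set disjointness to computing $k$ in grammar-compressed space (Theorem~\ref{thm:count}). This indicates that the term $k$ cannot be avoided even if only the count is wanted.
\end{enumerate}

\subsection{Organization}

Section~\ref{sec:prelim} collects notation and standard tools. Section~\ref{sec:pins} constructs the pins, and Section~\ref{sec:zones} treats searching in intervals. Section~\ref{sec:cpm} presents the index, and Section~\ref{sec:count} the reduction for counting. Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

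We use the word RAM with words of $\Omega(\log n)$ bits. Letters are integers bounded by a polynomial in $n$.

\paragraph{Strings.} A \emph{fragment} is an interval $[i,j]\subseteq[1,n]$, which we identify with the corresponding occurrence of $T[i\dd j]$. It is \emph{leftmost} if $T[i\dd j]$ has no occurrence starting before $i$. A fragment that contains a leftmost fragment is itself leftmost.

We use the following standard consequences of the periodicity lemma~\cite{FW65}. If two fragments with smallest periods $\pi$ and $\pi'$ share at least $\pi+\pi'$ positions, then $\pi=\pi'$ and their union has period $\pi$. If a string has smallest period $\pi$, then the $\pi$ rotations of its length-$\pi$ prefix are distinct, and each of its substrings of length at least $2\pi$ has smallest period $\pi$.

\paragraph{Grammars.} A \emph{run-length grammar} generates exactly one string, using one rule $A\to BB'$ or $A\to B^j$, $j\ge2$, per nonterminal $A$. Its size $g$ is its number of symbols. An ordinary context-free grammar for $T$ can be put in this form with a constant-factor increase in size. We assume that every symbol is used, so $g=\cO(n)$. We write $\exp(A)$ for the string derived from $A$. A node $v$ of the parse tree spans a fragment $[\first(v),\last(v)]$, and distinct nodes with the same label span disjoint fragments.

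Every run-length grammar of size $g$ can be transformed into an equivalent one of size $\cO(g)$ and height $\cO(\log n)$~\cite{NOU22,GJL21}. We assume this height throughout. Storing the lengths of all expansions lets us walk from the root to any text position in $\cO(\log n)$ time.

\paragraph{Padding.} For $q\ge n$, all occurrences have distinct contexts, so we may assume $q\le n$. We replace $T$ with $\texttt{\$}^nT\texttt{\$}^n$, which adds $\cO(1)$ symbols to the grammar, and from now on $T$ and $n$ refer to the padded text. The \emph{window} $[s-q,e+q]$ of every occurrence $[s,e]$ of $P$ is then a fragment.

\paragraph{Fingerprints.} Let $p>2n^4$ be a prime of $\cO(\log n)$ bits that exceeds all letters. The fingerprint~\cite{KR87} of a string $X$ is $\sum_i X[i]\,b^{|X|-i}\bmod p$. There are at most $n^3$ pairs of distinct substrings of $T$ of equal length, and each pair collides for fewer than $n$ values of $b$. Hence at least half of the values of $b$ cause no such collision, and we fix one of them. For each symbol $A$, we store the fingerprint of $\exp(A)$ and $b^{|\exp(A)|}\bmod p$.

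\begin{lemma}\label{lem:compare}
The fingerprint of any fragment can be computed in $\cO(\log n)$ time. If $P$ occurs in $T$, then after $\cO(m)$-time preprocessing of $P$, any substring of $P$ can be compared lexicographically with any fragment in $\cO(\log n)$ time. The same holds when both are read backwards.
\end{lemma}
\begin{proof}
A fragment splits into $\cO(\log n)$ blocks $\exp(B)^j$ that hang from two root-to-leaf paths. The fingerprint of a block takes $\cO(1+\log j)$ time by doubling. The exponents along a path have product at most $n$, so the total time is $\cO(\log n)$.

Fingerprints of substrings of $P$ take $\cO(1)$ time from those of its prefixes. As $P$ occurs in $T$, they do not collide with fingerprints of fragments. To compare, truncate both strings to the same length and scan the blocks until one differs from the aligned part of $P$. Find its first differing copy of $B$ using the fingerprints of the strings $\exp(B)^{2^i}$, and descend into this copy in the same way. The descent also takes $\cO(\log n)$ time.
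\end{proof}

\paragraph{Succinct Tools.} A bit vector of length $N$ supports rank and select in $\cO(1)$ time using $\cO(N)$ bits~\cite{Cla96}. An \emph{RMQ encoding} of an array of length $N$ takes $\cO(N)$ bits and returns the position of a minimum of any range in $\cO(1)$ time, without reading the array~\cite{FH11}. By recursing on both sides of the minimum, the $o$ entries of a range that are at most a given threshold can be listed by evaluating $\cO(1+o)$ entries~\cite{Mut02}.

A wavelet tree~\cite{GGV03} stores $N$ points of an $N\times N$ grid in $\cO(N)$ words. In $\cO(\log N)$ time, it can do each of the following: split a rectangle into $\cO(\log N)$ ranges of its level arrays, trace an entry of a level array back to its point, and find the lowest point in a rectangle~\cite{GNP12}. A second tree finds the leftmost point.

A \emph{site} consists of a left string and a right string, each a fragment or empty, and a key. It \emph{matches $P$ at $t$} if its left string ends with $P[1\dd t]$ and its right string starts with $P[t+1\dd m]$.

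\begin{lemma}\label{lem:sites}
A set of $N=\cO(n)$ sites can be stored in $\cO(N)$ words on top of the grammar so that the following holds. Given $t$ and $\theta$, and a preprocessed $P$ that occurs in $T$, the $o$ sites that match $P$ at $t$ and have key at most $\theta$ can be listed in $\cO(\log^2 n+o\log n)$ time. The first of them is found in $\cO(\log^2 n)$ time.
\end{lemma}
\begin{proof}
Rank the sites by their reversed left strings and by their right strings, and store the pairs of ranks in a wavelet tree. Add an RMQ encoding of the keys to each level, as in~\cite{NNR13}. Binary searches with Lemma~\ref{lem:compare} find the rectangle of matching sites in $\cO(\log^2 n)$ time. We list the small keys in each of its $\cO(\log n)$ ranges, evaluating an entry by tracing it to its point.
\end{proof}

\section{Pins}\label{sec:pins}

\paragraph{Definitions.} Set $C=132$ and $D=5C$. A \emph{level} is a power of two $\tau$ with $1\le\tau\le n/2$. A \emph{pin} is a position $u$ together with a level $\tau$ such that its \emph{core} $[u-\tau,u+\tau]$ lies in $[1,n]$. Its \emph{guard} is the interval $[u-C\tau,u+C\tau]$, which need not lie in $[1,n]$.

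For each nonterminal, take the leftmost node with this label and the last position of its first child. Let $\Gamma$ be the set of these positions, so $|\Gamma|\le g$. The \emph{ZigZag radius} $\rho(y)$ of a position $y$ is the smallest $\rho\ge0$ such that $[y-\rho,y+\rho]$ is a leftmost fragment or is not contained in $[1,n]$.

\begin{lemma}\label{lem:radius}
Every leftmost fragment $W$ of length at least $2$ contains some $y\in\Gamma$. For every such $y$, it contains $[y-\rho(y),y]$ or $[y,y+\rho(y)]$.
\end{lemma}
\begin{proof}
Let $v$ be the lowest node containing $W$. It is the leftmost node with its label, since otherwise $W$ would occur earlier. If its rule is $A\to B^j$, then $W$ starts in the first child of $v$, since otherwise $W$ could be shifted left by $|\exp(B)|$. For both kinds of rule, $W$ thus contains the last position of the first child.

The second claim is trivial if $\rho(y)=0$. Otherwise, $[y-\rho(y)+1,y+\rho(y)-1]$ is a fragment that occurs earlier, so it cannot contain $W$.
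\end{proof}

\begin{example}[Cont'd from Example~\ref{ex:intro}]
Ignoring the padding, the fragments centered at $y=5$ spell \texttt{b}, \texttt{abc}, \texttt{cabca}, and so on. The first two occur earlier and the third does not, so $\rho(5)=2$. Every leftmost fragment that contains position $5$ therefore contains position $3$ or position $7$.
\end{example}

\paragraph{Markers.} Pins will be placed only at offsets that can be recognized from a string alone, without knowing where it occurs. The following variant of synchronizing sets~\cite{KK19} provides such offsets. For a level $\tau\ge16$, let $\lambda=\tau/2$ and fix a linear order $\prec_\tau$ on the distinct length-$\lambda$ substrings of $T$. Call a string of length $\lambda$ \emph{periodic} if it has a period at most $\lambda/8$.

Let $W$ be a substring of $T$, let $\tau$ be any level, and let $u$ be an offset for which $X=W[u-\tau\dd u+\tau]$ is defined. Write $W_i=W[i\dd i+\lambda-1]$. We call $u$ a \emph{$\tau$-marker of $W$} if $\tau=1$ or if one of the following holds.
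\begin{enumerate}[label=(\alph*)]
\item We have $\tau\ge16$, no length-$\lambda$ substring of $X$ is periodic, and $W_u$ is a $\prec_\tau$-minimum of $W_{u-\lambda+1},\dots,W_u$ or of $W_u,\dots,W_{u+\lambda-1}$.
\item Deleting the first letter of $X$, or deleting its last letter, leaves a string whose smallest period is at most $\tau/2$ and is not a period of $X$.
\item The smallest period $\pi$ of $X$ is at most $\tau/2$, the string $X[1\dd\pi]$ is the lexicographically least of its rotations, and $W[u-\tau-2\pi\dd u+\tau]$ is undefined or does not have period $\pi$.
\end{enumerate}
If a fragment $W$ contains the core of a $\tau$-marker of $T$, then the corresponding offset is a $\tau$-marker of $W$. For type~(a), the converse holds too.

\begin{lemma}\label{lem:sparse}
The orders $\prec_\tau$ can be chosen so that, for every substring $W$ of $T$ and every offset $x$ of $W$, there are $\cO(\log n)$ pairs $(u,\tau)$ such that $u$ is a $\tau$-marker of $W$ and $|u-x|\le D\tau$.
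\end{lemma}
\begin{proof}
Level $1$ contributes $\cO(1)$ pairs. We first show that types~(b) and~(c) contribute $\cO(1)$ pairs per level. Let $u<u'\le u+\tau$ be two $\tau$-markers.

Suppose that both are of type~(b) by deletion of the first letter. Their periodic parts share at least $\tau$ positions, so they have the same smallest period $\pi$. The positions $u'-\tau$ and $u'-\tau+\pi$ both lie in the periodic part of $u$, so they hold equal letters. This contradicts the choice of $u'$. Deletion of the last letter is symmetric.

Suppose that both are of type~(c). Again they have the same period $\pi$, and the union of their cores has period $\pi$. The least rotation starts exactly once every $\pi$ positions, so $\pi$ divides $u'-u$. The last condition of~(c) for $u'$ excludes $u'-u\ge2\pi$. Hence any $\tau+1$ consecutive offsets include at most two markers of type~(c).

For type~(a), it suffices to consider $W=T$. Choose the orders uniformly and independently at random, and fix $x$ and $\tau\ge16$. Let $I=[x-(D+1)\tau,x+(D+1)\tau]$, and let $\mathcal S$ be the set of non-periodic strings $T_i$ with $i\in I$. Two occurrences of a non-periodic string are more than $\lambda/8$ apart, so each string of $\mathcal S$ starts at $\cO(1)$ positions of $I$.

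Partition the integers into blocks of length $\lambda/8$. Call a block \emph{good} if it lies in $I$ and all strings $T_i$ starting in it are defined and non-periodic. There are $\cO(1)$ good blocks. The strings of a good block are distinct, so they form at least a constant fraction $\beta>0$ of $\mathcal S$. Let $Y_\tau$ be the least number such that the first $Y_\tau$ strings of $\mathcal S$ under $\prec_\tau$ include a string of every good block.

If $u$ is a marker of type~(a) with $|u-x|\le D\tau$, then the range of $\lambda$ positions in which $T_u$ is a minimum contains a good block. So $T_u$ is among the first $Y_\tau$ strings of $\mathcal S$, and there are $\cO(Y_\tau)$ such markers. A union bound over the good blocks gives $\Pr[Y_\tau>j]=\cO((1-\beta)^j)$. Hence $\mathbb E[e^{\eta Y_\tau}]\le2$ for some absolute constant $\eta>0$. There are at most $\log_2 n$ levels, and they are independent, so
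\[
\Pr\Bigl[\,\sum\nolimits_\tau Y_\tau>3\ln(n)/\eta\Bigr]\le 2^{\log_2 n}\cdot n^{-3}=n^{-2}.
\]
With probability at least $1-1/n$, the claimed bound thus holds for all $x$ simultaneously.
\end{proof}

\paragraph{Construction.} Fix orders as in Lemma~\ref{lem:sparse}. For each $y\in\Gamma$, let $\rho=\rho(y)$. If $\rho<64$, create pins of level $1$ at $y-1$, $y$, and $y+1$, omitting those whose cores leave $[1,n]$.

Otherwise, let $\lambda\ge8$ be the power of two with $8\lambda\le\rho<16\lambda$. Process each interval $H\in\{[y-\rho,y],[y,y+\rho]\}$ that lies in $[1,n]$ as follows, where $h$ denotes the first position of $H$.

\emph{Case 1: no length-$\lambda$ substring of $H$ is periodic.} Choose $u\in[h+2\lambda,h+4\lambda-1]$ so that $T_u$ is $\prec_{2\lambda}$-minimum in this range, and create the pin $(u,2\lambda)$. Its core lies in $H$. The range contains $[u-\lambda+1,u]$ or $[u,u+\lambda-1]$, so $u$ is a marker of type~(a).

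\emph{Case 2: some fragment $F=[f,f']\subseteq H$ of length $\lambda$ has smallest period $\pi\le\lambda/8$.} Extend $F$ to a maximal fragment $[i,j]$ with period $\pi$. Let $i'\in[i+\pi-1,i+2\pi-2]$ be the position at which the least rotation of the period starts. Consider those of the intervals
\[
I_1=[i-1,f'],\qquad I_2=[f,j+1],\qquad I_3=[i',f']
\]
that lie in $[1,n]$. Each has length at least $\lambda/2+1$ and intersects $H$. For each such interval $I$, let $\tau$ be the largest power of two with $2\tau+1\le|I|$. Then $\tau\ge\lambda/4\ge2\pi$ and $|I|\le4\tau$. Create the pin of level $\tau$ whose core is a prefix of $I_1$, a suffix of $I_2$, or a prefix of $I_3$, respectively. The first two pins are markers of type~(b), by the maximality of $[i,j]$. The third is a marker of type~(c), because $i'-2\pi<i$.

\paragraph{Main Result.} We can now state all that the index needs to know about pins.

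\begin{theorem}\label{thm:pins}
There is a set of $\cO(g)$ pins with the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=3em]
\item Every leftmost fragment of length at least $3$ contains the core of a pin.
\item Every fragment that contains the guard of a pin is leftmost.
\item For every substring $W$ of $T$ and offset $x$ of $W$, there are $\cO(\log n)$ pairs $(a,\tau)$ with $|a-x|\le D\tau$ such that some occurrence of $W$ contains the core of a level-$\tau$ pin located at its $a$th letter.
\end{enumerate}
\end{theorem}
\begin{proof}
We create at most six pins per element of $\Gamma$. All are markers of $T$, so (P3) follows from Lemma~\ref{lem:sparse}.

For (P2), it suffices to show that the guard of a pin $(u,\tau)$ created for $y$ contains $[y-\rho,y+\rho]$. This is clear if $\rho<64$. Otherwise, $u$ is within distance $4\tau$ of $H$, and $\rho<16\lambda\le64\tau$. All of $[y-\rho,y+\rho]$ is therefore within distance $4\tau+2\rho\le C\tau$ of $u$.

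For (P1), let $W$ be leftmost and take $y$ from Lemma~\ref{lem:radius}. If $\rho<64$, then $W$ contains three consecutive positions including $y$, and these form a core. Otherwise, $W$ contains one of the intervals $H$. In Case~1, $H$ contains a core. In Case~2, $W$ contains $F$. If $W\not\subseteq[i,j]$, then $W$ contains $I_1$ or $I_2$. If $W\subseteq[i,j]$, then $W$ starts before $i+\pi$, since otherwise it could be shifted left by $\pi$. It then contains $I_3$.
\end{proof}

For $W=T$, (P3) implies that every position lies in $\cO(\log n)$ guards. Note also that the three properties are invariant under exchanging the two sides of a pin, although our choice of markers is not.

\section{Searching in Zones}\label{sec:zones}

A pin that witnesses a context may be far from the pattern, so we need to find occurrences of $P$ within a given distance of pins. A \emph{zone} is a fragment $Z_i$ with an integer \emph{deadline} $d_i$ of absolute value $\cO(n)$. Zones may overlap. A \emph{zone query} $(P,\theta)$ asks for all pairs $(i,s)$ such that $P$ occurs at $s$, this occurrence intersects $Z_i$, and $d_i-s\le\theta$.

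Suppose that we are given $N=\cO(g)$ zones. Cutting the grammar at their endpoints would create $\cO(N\log n)$ new nonterminals. We simulate these nonterminals with $\cO(1)$ bits each.

\paragraph{Definitions.} The \emph{cuts} of an internal node are the last positions of all its children but the last one. The only cut of a leaf is its own position. For every symbol $A$, we set
\[
(\Left(A),\Right(A))=
\begin{cases}
(\exp(B),\exp(B')) & \text{if } A\to BB',\\
(\exp(B)^{j-1},\exp(B)) & \text{if } A\to B^j,\\
(A,\varepsilon) & \text{if $A$ is a letter.}
\end{cases}
\]
If a node $v$ has a cut in $Z_i$, let $\key(i,v)=d_i-x^*$, where $x^*$ is its rightmost cut in $Z_i$. Otherwise, let $\key(i,v)=\infty$. Let $\key(A)$ be the minimum of $\key(i,v)$ over all zones and all nodes $v$ labeled $A$.

\begin{lemma}\label{lem:label}
Using $\cO(g+N)$ words, given a symbol $A$ and an integer $\theta$, we can list the $o$ pairs $(i,v)$ such that $v$ is labeled $A$ and $\key(i,v)\le\theta$ in $\cO((1+o)\log n)$ time.
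\end{lemma}
\begin{proof}
Call $(i,v)$ a \emph{border pair} if $v$ contains an endpoint of $Z_i$, and an \emph{inner pair} if $v$ lies strictly between the endpoints. Every pair with a finite key is of one of these kinds. View the grammar as a DAG with two edges per rule $A\to BB'$ and one edge per rule $A\to B^j$.

\emph{Border pairs.} For each symbol $A$, we define a list $\mathcal L_A$ of the zone endpoints whose root-to-leaf paths visit a node labeled $A$. The list of the start symbol holds all $2N$ endpoints. For any other $A$, each DAG edge from some $A'$ to $A$ selects the sublist of $\mathcal L_{A'}$ that continues along this edge, and $\mathcal L_A$ is the concatenation of these sublists. The lists have total length $\cO(N\log n)$.

We store only the list of the start symbol explicitly. For every other list, a bit vector marks where its nonempty sublists begin, and a table names their edges. For every rule $A'\to BB'$, a bit vector over $\mathcal L_{A'}$ tells which of the two edges each entry follows. This takes $\cO(N\log n)$ bits and $\cO(g+N)$ further words. With rank and select, an entry of $\mathcal L_A$ is mapped to its entry in the parent list in $\cO(1)$ time. We thus reach its endpoint in $\cO(\log n)$ time, and a walk down from the root then recovers the border pair $(i,v)$.

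Consequently, consider any integer or infinite value attached to border pairs that can be computed in $\cO(1)$ time from $i$ and $v$. With an RMQ encoding on $\mathcal L_A$, the border pairs labeled $A$ with value at most $\theta$ can be listed in $\cO(\log n)$ time each, plus $\cO(\log n)$. If $v$ contains both endpoints of a zone, we give the entry of the second one the value $\infty$. Taking $\key(i,v)$ as the value settles the border pairs.

\emph{Inner pairs.} Here $\key(i,v)=d_i-\last(v)+|\Right(A)|$. It therefore suffices to implement a procedure $\Inner(A,\theta)$ that lists the inner pairs $(i,v)$ labeled $A$ with $d_i-\last(v)\le\theta$. Such a node $v$ has a parent $w$, which is attached to it through a DAG edge $\xi$ from some $A'$. For each edge $\xi$ into $A$, we distinguish two \emph{sources} of pairs.
\begin{itemize}
\item The pair $(i,w)$ is inner. The last child of $w$ along $\xi$ ends at $\last(w)-\Delta_\xi$, where $\Delta_\xi$ depends only on $\xi$. The relevant parents are listed by $\Inner(A',\theta-\Delta_\xi)$.
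\item The pair $(i,w)$ is a border pair. We give it the value $d_i-\last(v)$, where $v$ is the last child of $w$ along $\xi$ that lies strictly inside $Z_i$, or $\infty$ if there is none. The relevant parents are listed using an RMQ encoding of these values on $\mathcal L_{A'}$.
\end{itemize}
For each listed parent, we output its inner children along $\xi$ from right to left, as long as they meet the threshold. Every list $\mathcal L_{A'}$ carries at most three RMQ encodings in total.

We store the minimum of $d_i-\last(v)$ for each source, keep the sources of $A$ sorted by it, and visit only those whose minimum is at most $\theta$. Every visited source then yields a pair, and distinct pairs returned by a recursive call yield distinct pairs for its caller. Hence each of the $\cO(\log n)$ recursion depths handles $\cO(1+o)$ calls and pairs. The RMQ encodings report at most $o$ parents overall, at $\cO(\log n)$ time each.
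\end{proof}

\paragraph{Construction.} We build the structure of Lemma~\ref{lem:label} and two instances of Lemma~\ref{lem:sites}. The first has a site $(T[1\dd x],T[x+1\dd n])$ with key $d_i-x$ for each endpoint $x$ of each zone $Z_i$. The second has a site $(\Left(A),\Right(A))$ with key $\key(A)$ for each nonterminal $A$. The letters of $T$ are kept in a sorted array.

\paragraph{Querying.} Assume that $P$ occurs in $T$. For each $t\in[1,m]$, we query the first instance with threshold $\theta-t+1$. An endpoint $x$ that matches at $t$ gives the occurrence $s=x-t+1$. This finds exactly the answers whose occurrence contains an endpoint of the zone, each at most twice.

Next, for each $t\in[1,m-1]$, we list the nonterminals $A$ that match at $t$ and have $\key(A)\le\theta-t+1$. If $m=1$, we instead take $t=1$ and the letter $A=P$. For each such $A$, Lemma~\ref{lem:label} lists the pairs $(i,v)$ with key at most $\theta-t+1$. Every cut $x$ of $v$ with $x-t+1\ge\first(v)$ gives an occurrence at $x-t+1$, which we call \emph{aligned}. The aligned occurrences form an arithmetic progression, which is nonempty because the last cut qualifies. We report those that intersect $Z_i$ and satisfy $d_i-s\le\theta$. They are consecutive in the progression and can be delimited in $\cO(1)$ time.

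An occurrence $[s,e]$ is aligned for exactly one $v$ and $t$. Namely, $v$ is the lowest node containing it, and $x=s+t-1$ is the last cut of $v$ in $[s,e-1]$, or $x=s$ if $m=1$. So this phase reports no answer twice. It finds every answer whose occurrence lies inside $Z_i$, because then $x\in Z_i$ and $\key(i,v)\le d_i-x\le\theta-t+1$. An occurrence that intersects a zone either lies inside it or contains one of its endpoints, so no answer is missed.

To bound the time, we show that each listed pair $(i,v)$ yields an answer. Let $x^*$ be the rightmost cut of $v$ in $Z_i$. If $x^*-t+1\ge\first(v)$, then the occurrence at $x^*-t+1$ is an answer. Otherwise, $v$ has a run-length rule. Its first aligned occurrence starts in its first child and comes from a cut to the right of $x^*$, so it contains $x^*$. It starts at some $s>x^*-t+1$, so $d_i-s<\key(i,v)+t-1\le\theta$. This occurrence is an answer.

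\paragraph{Main Result.} We have proved the following.

\begin{theorem}\label{thm:zones}
Any $\cO(g)$ zones can be stored in $\cO(g)$ words so that, if $P$ occurs in $T$, a zone query with $o$ answers takes $\cO(m\log^2 n+o\log n)$ time. Each answer is reported at most three times.
\end{theorem}

\section{Indexes for \CPM}\label{sec:cpm}

\subsection{Baseline Index for \CPM}

A grammar-based index~\cite{CEKNP21} locates all $\occ$ occurrences of $P$ in $\cO(g)$ space, and fingerprints then remove the duplicate contexts. This takes $\Omega(\occ)$ time even when $k=1$. Keeping only windows that cross the split of a rule does not suffice. A grammar of size $\cO(g)$ can derive one string $LPR$ by $g$ rules that split it at $g$ different offsets.

\subsection{Our Index for \CPM}

Call an occurrence \emph{original} if its window is leftmost. There are exactly $k$ original occurrences, one per context. Our index generates $\cO((m+k)\log n)$ candidate occurrences that cover all contexts, and then discards the duplicates.

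\paragraph{Construction.} Take the pins of Theorem~\ref{thm:pins}. For a pin $u$ of level $\tau$, let $\prev(u)$ be the preceding pin of that level, or $0$ if there is none. Within each level, give higher \emph{priority} to pins with larger $u-\prev(u)$, breaking ties by position. Let $\ell(u)$ be the maximum length of a common suffix of $T[1\dd u]$ and $T[1\dd u']$ over the pins $u'$ of the same level and higher priority, or $0$ if there are none.

We apply Theorem~\ref{thm:zones} to each of the three families below. A family has one zone per pin, over all levels. Zones are clipped to $[1,n]$, and empty ones are dropped. The last column shows the condition that we will impose on an occurrence $[s,e]$, by choosing $\theta=q+m-1$ or $\theta=q$.
\begin{center}
\begin{tabular}{llll}
\toprule
\textbf{Family} & \textbf{Zone of $(u,\tau)$} & \textbf{Deadline $d$} & \textbf{Condition}\\
\midrule
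$\mathcal F_1$ & $[\prev(u)-C\tau+1,\;u-C\tau]$ & $u+C\tau$ & $d\le e+q$\\
$\mathcal F_2$ & $[u-C\tau,\;u+C\tau]$ & $u+3C\tau$ & $d\le s+q$\\
$\mathcal F_3$ & $[\prev(u)+1,\;u-\ell(u)]$ & $u+\tau$ & $d\le e+q$\\
\bottomrule
\end{tabular}
\end{center}

For each nonempty level, we sort its pins by the reversal of $T[1\dd u]$, and separately by $T[u+1\dd n]$. We store both ranks of every pin, and the pairs of ranks in wavelet trees. For both orders, we store the lengths of the common prefixes of neighboring strings in a balanced tree of minima. The interval of pins that agree with a given pin on a given number of letters, on either side, can then be found in $\cO(\log n)$ time.

Finally, we build the mirror images of $\mathcal F_1$, of $\mathcal F_3$, and of the sorted orders, by applying the same definitions to the reversed text and the reflected pins. All this takes $\cO(g)$ words.

\paragraph{Expanding a Group.} A \emph{group} is a set of pins of one level that form a rectangle in the two orders, together with an offset $a$. We require that, for every pin in the group, the fragment of length $m+2q$ having this pin as its $a$th letter is the window of an occurrence of $P$. \emph{Expanding} the group means producing one candidate for each distinct content of these windows.

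To do so, find the first pin of the rectangle in the left order, and the interval of pins that share its last $a$ letters. Within this interval and the rectangle, find the first pin in the right order and produce its occurrence. Skip all pins that share its next $m+2q-a$ letters, and repeat. When the interval is exhausted, continue after it in the left order. This takes $\cO(\log n)$ time per candidate, plus $\cO(\log n)$.

\paragraph{Querying.} We first test whether $P$ occurs. If $m=1$, we look it up among the letters. Otherwise, we look for one nonterminal whose site matches $P$ at some $t<m$, ignoring keys, and we check the implied occurrence letter by letter. For this purpose, each nonterminal stores the position of one of its nodes. If $P$ occurs, all comparisons are correct and the check succeeds. If it does not, the searches still halt in $\cO(m\log^2 n)$ time and no check can succeed. If $q=0$, the occurrence found is the answer. So assume that $P$ occurs and that $q\ge1$.

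\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=4.2em]
\item Query $\mathcal F_1$, its mirror image, and $\mathcal F_2$. Every reported occurrence is a candidate.
\item Query $\mathcal F_3$. Whenever a pin $(u,\tau)$ is reported with an occurrence $[s,e]$ such that $u>e$ and $e+q-u<D\tau$, expand the group of all level-$\tau$ pins $u'$ for which $T[1\dd u']$ ends with $T[s\dd u]$. Its offset is $a=u-s+q+1$. Proceed symmetrically with the mirror image of $\mathcal F_3$.
\item For each nonempty level $\tau$ and each $t\in[1,m]$ with $\tau\le q+\min(t-1,m-t)<D\tau$, expand the group of all level-$\tau$ pins $u$ such that $P$ occurs at $u-t+1$. Its offset is $a=q+t$, and its rectangle is found by binary searches with Lemma~\ref{lem:compare}.
\item Sort the candidates by the fingerprints of their windows, and report one per fingerprint.
\end{enumerate}

Every candidate is an occurrence of $P$, and fingerprints of windows do not collide. Correctness thus follows from the next lemma.

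\begin{lemma}\label{lem:complete}
Every context is the context of some candidate.
\end{lemma}
\begin{proof}
Let $[s,e]$ be an original occurrence. By (P1), its window contains the core of a pin $(u,\tau)$. Suppose that $u>e$. Then $\tau<q$, so the window also contains the core of the first level-$\tau$ pin at or after $s$, and we replace $u$ with that pin. We act symmetrically if $u<s$. Up to symmetry, we may thus assume that either $u\in[s,e]$, or $u>e$ and $\prev(u)<s$.

\emph{Case 1: $u$ is at distance at least $D\tau$ from both ends of the window.} Then the window contains the guard of $u$. If $u-C\tau\ge s$, let $u'\le u$ be the first level-$\tau$ pin with $u'-C\tau\ge s$. Its zone in $\mathcal F_1$ contains $s$, and its deadline is at most $e+q$, so Step~1 finds $[s,e]$. The case $u+C\tau\le e$ is symmetric. Otherwise, the guard contains $[s,e]$. From $e+q-u\ge5C\tau$ and $e\le u+C\tau$ we get $q\ge4C\tau$. Hence $u+3C\tau\le s+4C\tau\le s+q$, and $\mathcal F_2$ reports $[s,e]$.

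\emph{Case 2: $u$ is closer than $D\tau$ to an end of the window, and $u\in[s,e]$.} Step~3 expands a group that contains $u$ at the correct offset.

\emph{Case 3: $u$ is closer than $D\tau$ to an end of the window, and $u>e$.} The right end is the closer one. Let $u^*$ have the highest priority among the level-$\tau$ pins whose prefix of $T$ ends with $T[s\dd u]$, and let $s^*=u^*-(u-s)$. Then $P$ occurs at $s^*$. We have $s^*>\prev(u^*)$, because $u^*-\prev(u^*)\ge u-\prev(u)>u-s$. We also have $s^*\le u^*-\ell(u^*)$, because $\ell(u^*)\le u-s$ by the choice of $u^*$. So $s^*$ lies in the zone of $u^*$ in $\mathcal F_3$. The pin $u^*$ has the same offset in the window of $s^*$ as $u$ has in that of $s$, so both conditions of Step~2 hold. The group expanded there contains $u$.
\end{proof}

\paragraph{Complexity.} It remains to count what the queries and the expansions produce.

\begin{lemma}\label{lem:count}
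The zone queries have $\cO((m+k)\log n)$ answers, and the expansions produce $\cO(k\log n)$ candidates.
\end{lemma}
\begin{proof}
We ignore repeated reports of an answer, which cost a constant factor, and we omit the mirror images, which are analyzed identically.

\emph{Step 1.} If $\mathcal F_1$ reports $(u,\tau)$ with $[s,e]$, then $s\le u-C\tau$ and $u+C\tau\le e+q$. If $\mathcal F_2$ does, then $[s,e]$ intersects the guard, and $u+3C\tau\le s+q$ gives $q\ge2C\tau$. In both cases, the window contains the guard, so the occurrence is original by (P2).

Fix an original occurrence $[s,e]$. In $\mathcal F_1$, the zones of one level are disjoint. Among those that intersect $[s,e]$, all but the last belong to pins whose guards start in $[s,e]$. In both families, therefore, all reported pins but one per level have guards that intersect $[s,e]$. Such a guard contains $s$, contains $e$, or lies inside $[s,e]$. By (P3), only $\cO(\log n)$ guards contain $s$ or $e$. By (P2), a guard can lie inside $[s,e]$ only if this is the leftmost occurrence of $P$, and then there are at most $m$ such guards per level. The total is $\cO((m+k)\log n)$.

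\emph{Step 2.} If $\mathcal F_3$ reports $(u,\tau)$ with $[s,e]$, then $s\le u-\ell(u)$. So $u$ has the highest priority among the level-$\tau$ pins whose prefix of $T$ ends with $T[s\dd u]$. An answer is therefore determined by $\tau$ and the \emph{string} $T[s\dd u]$. There are three kinds of answers.
\begin{itemize}
\item If $u\le e$, this string is a prefix of $P$. There are at most $m$ such answers per level.
\item If $u>e$ and $e+q-u\ge D\tau$, the window contains the guard, so $[s,e]$ is original. As $[s,e]$ intersects the zone, we have $\prev(u)<e<u$, which determines $u$ within its level. There are at most $k$ such answers per level.
\item Every other answer causes an expansion that produces at least one candidate. These are counted next.
\end{itemize}

\emph{Expansions.} Label a candidate with the triple $(W,a,\tau)$ formed by its context and by the offset and level of its group. The triple determines the group: in Step~2, it determines $\tau$ and $T[s\dd u]$, and in Step~3, it determines $\tau$ and $t$. One expansion produces each context at most once, so the labels within a step are distinct.

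The window of a candidate contains the core of the pin that produced it. In Step~3, this is part of the condition on $t$. In Step~2, it follows from $u+\tau\le e+q$ and $u>e$, which give $\tau<q$. Moreover, $a$ is within distance $D\tau$ of the first or the last offset of $W$. By (P3), each of the $k$ contexts has $\cO(\log n)$ labels.
\end{proof}

Step~3 considers $\cO(m)$ pairs $(\tau,t)$. Indeed, a level $\tau\le m$ contributes at most $2D\tau$ values of $t$. A level $\tau>m$ can contribute only if $q/D<\tau<2q$, which leaves $\cO(1)$ levels. The binary searches of this step thus take $\cO(m\log^2 n)$ time. By Theorem~\ref{thm:zones} and Lemma~\ref{lem:count}, the zone queries, the expansions, and Step~4 take $\cO((m+k)\log^2 n)$ time.

Every part of the index can be computed from its definition in time polynomial in $n$. The only random choices are the fingerprint parameters and the orders $\prec_\tau$. They succeed with constant probability and can be verified in polynomial time.

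\paragraph{Main Result.} Putting everything together, we obtain:

\begin{theorem}\label{thm:main}
Given any run-length grammar of size $g$ that generates a text of length $n$, \CPM{} can be solved by an index of $\cO(g)$ words whose queries are deterministic and take $\cO((m+k)\log^2 n)$ worst-case time. The index can be constructed in expected time polynomial in $n$.
\end{theorem}

Let $\sigma$ be the alphabet size, and let $\delta$ be the maximum, over all $j\ge1$, of the number of distinct length-$j$ substrings of the unpadded text divided by $j$. Kociumaka, Navarro, and Prezza~\cite{KNP23} prove that every text has a run-length grammar of size $\cO(\delta\log\frac{n\log\sigma}{\delta\log n})$. They also prove that this many words are needed, in the worst case, merely to represent the text.

\begin{corollary}\label{cor:delta}
\CPM{} can be solved in $\cO((m+k)\log^2 n)$ time using $\cO(\delta\log\frac{n\log\sigma}{\delta\log n})$ words.
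\end{corollary}

\section{Counting Contexts}\label{sec:count}

With $\widetilde\cO(n)$ space, the number $k$ can be computed without listing the contexts~\cite{LGTPL26}. We show that this is unlikely to carry over to grammar-compressed space. In the \emph{set disjointness} problem, we preprocess nonempty sets $S_1,\dots,S_h$ of total size $N$ so as to decide, given $i$ and $j$, whether $S_i\cap S_j=\emptyset$. It is conjectured that near-linear space and polylogarithmic query time cannot be achieved together; see~\cite{GKLP17}.

\paragraph{Construction.} Use the letters $\texttt{0},\texttt{\#},a_1,\dots,a_h$. For each element $x$, let $Y_x$ concatenate the letters $a_j$ with $x\in S_j$. Let $X_i$ concatenate the strings $Y_x$ with $x\in S_i$, so that $a_j$ occurs $|S_i\cap S_j|$ times in $X_i$. Let $X=X_1\cdots X_h$ and $M=|X|\le N^2$. The text
\[
T=\texttt{0}^{3M}\,X\,\texttt{0}^{3M}\,\texttt{\#}\,\texttt{0}^{M}\,X\,\texttt{0}^{3M}
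\]
has a run-length grammar of size $\cO(N)$. We also store the lengths $p_i=|X_1\cdots X_i|$, with $p_0=0$.

\paragraph{Querying.} Let $P=a_j$ and $q=M+p$, where $0\le p\le M$. The window of a letter $X[y]$ of the first copy consists of $X$ surrounded by zeros, and its number of leading zeros determines $y$. The window of $X[y]$ in the second copy has the same content if $y>p$. If $y\le p$, it contains the unique letter \texttt{\#}, so its content occurs nowhere else. Hence $k$ is the number of occurrences of $a_j$ in $X$ plus the number in $X[1\dd p]$. The values of $k$ for $p=p_i$ and $p=p_{i-1}$ differ by $|S_i\cap S_j|$.

\paragraph{Main Result.} This proves the following reduction.

\begin{theorem}\label{thm:count}
Suppose that, for every run-length grammar of size $g$, an index of $g\log^{\cO(1)}n$ words returns the number of contexts of any single-letter pattern, for any $q$, in $\log^{\cO(1)}n$ time. Then set disjointness can be solved with $N\log^{\cO(1)}N$ words and $\log^{\cO(1)}N$ query time.
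\end{theorem}

\section{Related Work}\label{sec:related}

The indexes for \CPM{} in Table~\ref{tab:bounds} navigate a suffix array, a suffix tree, or a word graph of the text. They are faster than ours, but none has space bounded by the size of a given grammar. The closest route to Corollary~\ref{cor:delta} that we know of is the $\delta$-SA of Kempa and Kociumaka~\cite{KK23}, which answers suffix array and inverse suffix array queries in $\cO(\log^{4+\epsilon}n)$ time within $\delta$-optimal space. Using it inside Navarro's algorithm should also give polylogarithmic time per context, with a larger exponent. It would not give Theorem~\ref{thm:main}, since the $\delta$-optimal bound can exceed $g$ by a logarithmic factor. The ZigZag Trie~\cite{ZZT} supports several other contextual queries, in uncompressed space. From it we take the idea of describing the surroundings of a position by one center-out sequence.

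Finding occurrences that cross a boundary through a two-dimensional grid goes back to K\"arkk\"ainen and Ukkonen~\cite{KU96}, and was adapted to grammars by Claude and Navarro~\cite{CN11}. Christiansen et al.~\cite{CEKNP21} handle run-length rules. They also show that, in a locally consistent grammar, a string needs to be split at only logarithmically many offsets. Property~(P3) plays the same role for us. Such grammars, like the attractor-based structure of Kempa and Prezza~\cite{KP18}, spend space around a boundary at every scale, whereas the ZigZag radius lets us spend it at $\cO(1)$ scales. Our markers combine minimizers~\cite{SWA03} with the treatment of periodic regions used for synchronizing sets~\cite{KK19}, and we claim no novelty for this ingredient.

Fingerprints on grammars were studied by Bille et al.~\cite{BGCSVV17}. Searching with fingerprints and verifying afterwards is a known technique~\cite{GGKNP14}. The lists in Lemma~\ref{lem:label} extend the wavelet tree layout~\cite{GGV03} from a tree to the grammar DAG. Section~\ref{sec:count} in effect reduces rank queries to context counting. The hardness of rank and other frequency queries on grammars is studied in~\cite{BCPT15,DK26}, and the string $X$ follows the path-counting idea of~\cite{BCPT15}.

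\section{Conclusion}\label{sec:conclusion}

We showed that contextual pattern matching can be solved in space proportional to any grammar of the text, with polylogarithmic time per pattern letter and per context. Our query time is a factor $\cO(\log^2 n)$ away from the optimum, and we do not know whether this factor is needed in $\cO(g)$ space. Our analysis uses that both sides of a context have the same length, so contexts with two independent lengths remain to be handled. The results are theoretical: we have not optimized the constants or the construction time, and we have not implemented the index.

\begin{thebibliography}{99}\small
\bibitem{ACGT23} P.~Abedin, O.~A. Chubet, D.~Gibney, and S.~V. Thankachan. Contextual pattern matching in less space. In \emph{DCC}, 2023.
\bibitem{BCPT15} D.~Belazzougui, P.~H. Cording, S.~J. Puglisi, and Y.~Tabei. Access, rank, and select in grammar-compressed strings. In \emph{ESA}, 2015.
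\bibitem{BC17} D.~Belazzougui and F.~Cunial. Representing the suffix tree with the CDAWG. In \emph{CPM}, 2017.
\bibitem{BGCSVV17} P.~Bille, I.~L. G{\o}rtz, P.~H. Cording, B.~Sach, H.~W. Vildh{\o}j, and S.~Vind. Fingerprints in compressed strings. \emph{J. Comput. Syst. Sci.}, 86, 2017.
\bibitem{CEKNP21} A.~R. Christiansen, M.~B. Ettienne, T.~Kociumaka, G.~Navarro, and N.~Prezza. Optimal-time dictionary-compressed indexes. \emph{ACM Trans. Algorithms}, 17(1), 2021.
\bibitem{Cla96} D.~Clark. \emph{Compact Pat Trees}. PhD thesis, University of Waterloo, 1996.
\bibitem{CN11} F.~Claude and G.~Navarro. Self-indexed grammar-based compression. \emph{Fundam. Informaticae}, 111(3), 2011.
\bibitem{DK26} R.~De and D.~Kempa. Hardness of frequency-related queries on compressed strings. arXiv:2607.07366, 2026.
\bibitem{FW65} N.~J. Fine and H.~S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. Amer. Math. Soc.}, 16(1), 1965.
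\bibitem{FH11} J.~Fischer and V.~Heun. Space-efficient preprocessing schemes for range minimum queries on static arrays. \emph{SIAM J. Comput.}, 40(2), 2011.
\bibitem{GGKNP14} T.~Gagie, P.~Gawrychowski, J.~K\"arkk\"ainen, Y.~Nekrich, and S.~J. Puglisi. LZ77-based self-indexing with faster pattern matching. In \emph{LATIN}, 2014.
\bibitem{GNP12} T.~Gagie, G.~Navarro, and S.~J. Puglisi. New algorithms on wavelet trees and applications to information retrieval. \emph{Theor. Comput. Sci.}, 426--427, 2012.
\bibitem{GJL21} M.~Ganardi, A.~Je\.z, and M.~Lohrey. Balancing straight-line programs. \emph{J. ACM}, 68(4), 2021.
\bibitem{GKLP17} I.~Goldstein, T.~Kopelowitz, M.~Lewenstein, and E.~Porat. Conditional lower bounds for space/time tradeoffs. In \emph{WADS}, 2017.
\bibitem{GGV03} R.~Grossi, A.~Gupta, and J.~S. Vitter. High-order entropy-compressed text indexes. In \emph{SODA}, 2003.
\bibitem{KU96} J.~K\"arkk\"ainen and E.~Ukkonen. Lempel-Ziv parsing and sublinear-size index structures for string matching. In \emph{WSP}, 1996.
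\bibitem{KR87} R.~M. Karp and M.~O. Rabin. Efficient randomized pattern-matching algorithms. \emph{IBM J. Res. Dev.}, 31(2), 1987.
\bibitem{KK19} D.~Kempa and T.~Kociumaka. String synchronizing sets: Sublinear-time BWT construction and optimal LCE data structure. In \emph{STOC}, 2019.
\bibitem{KK23} D.~Kempa and T.~Kociumaka. Collapsing the hierarchy of compressed data structures: Suffix arrays in optimal compressed space. In \em{FOCS}\upshape, 2023.
\bibitem{KP18} D.~Kempa and N.~Prezza. At the roots of dictionary compression: String attractors. In \emph{STOC}, 2018.
\bibitem{KNP23} T.~Kociumaka, G.~Navarro, and N.~Prezza. Toward a definitive compressibility measure for repetitive sequences. \emph{IEEE Trans. Inf. Theory}, 69(4), 2023.
\bibitem{LGTPL26} L.~Li, D.~Gibney, S.~V. Thankachan, S.~P. Pissis, and G.~Loukides. Contextual pattern mining and counting. In \emph{ICDE}, 2026.
\bibitem{ZZT} L.~Li, D.~Gibney, S.~V. Thankachan, R.~Shah, G.~Loukides, and S.~P. Pissis. ZigZag Trie: A novel index for contextual queries. arXiv:2609.19914, 2026.
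\bibitem{Mut02} S.~Muthukrishnan. Efficient algorithms for document retrieval problems. In \emph{SODA}, 2002.
\bibitem{Nav20} G.~Navarro. Contextual pattern matching. In \emph{SPIRE}, 2020.
\bibitem{NNR13} G.~Navarro, Y.~Nekrich, and L.~M.~S. Russo. Space-efficient data-analysis queries on grids. \emph{Theor. Comput. Sci.}, 482, 2013.
\bibitem{NO26} G.~Navarro and F.~Olivares. Optimal-time contextual pattern matching in compressed space. arXiv:2606.31030, 2026.
\bibitem{NOU22} G.~Navarro, F.~Olivares, and C.~Urbina. Balancing run-length straight-line programs. In \emph{SPIRE}, 2022.
\bibitem{SWA03} S.~Schleimer, D.~S. Wilkerson, and A.~Aiken. Winnowing: Local algorithms for document fingerprinting. In \emph{SIGMOD}, 2003.
\end{thebibliography}

\end{document}
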